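\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}

\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gd}{\mathcal{G}_{\delta}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Isometry groups and spaces of sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Niemiec's theorem that the isometry groups of metric spaces (resp. of
complete metric spaces) are exactly the $\Gd$-complete (resp. Ra\v{\i}kov-complete) groups, and
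that the space may have the same weight as the group. One explicit space, a countable power with
a discrete set attached, realizes the Ra\v{\i}kov completion, and a dense subset of it settles
the $\Gd$-complete case. The method also yields direct proofs of Niemiec's realizations of Polish
groups on $\ell_2$, on the Hilbert cube and on the punctured Hilbert cube.
\end{abstract}
\subjclass[2020]{Primary 22A05, 54H11; Secondary 57N20.}
\keywords{Isometry group; Ra\v{\i}kov-complete group; $\Gd$-closure; Polish group; Hilbert cube.}
\maketitle

\section{Introduction}

By a theorem of Gao and Kechris \cite{g-k}, the Polish groups are precisely the isometry groups
of separable complete metric spaces. Melleray \cite{mel} shortened the proof and realized compact
Polish groups on compact spaces, while Malicki and Solecki \cite{m-s} realized locally compact ones
on proper spaces. The problem for arbitrary topological groups was solved by Niemiec \cite{nie}.
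The purpose of this paper is to prove his characterization in a simpler way.

A net $(g_i)$ in a topological group $G$ is \textit{fundamental} if $g_j^{-1} g_i$ and
$g_j g_i^{-1}$ tend to the neutral element as $i$ and $j$ increase. The group is
(\textit{Ra\v{\i}kov-})\textit{complete} if all such nets converge. It is \textit{$\Gd$-complete}
if it is complete in the \textit{$\Gd$-topology}, the group topology having the $\Gd$-subsets
of $G$ as a base. The term \textit{$\Gd$-closed} refers to the same topology, and $\overline{G}$
is the Ra\v{\i}kov completion of $G$. The characterization \cite[Theorem~1.4]{nie} reads
as follows.

\begin{Thm}\label{thm:main}
For every topological group $G$ the following statements hold.
\begin{enumerate}[\upshape(A)]
\item These three conditions are equivalent:
   \begin{itemize}
   \item[(A1)] $G$ is isomorphic to the isometry group of a metric space;
   \item[(A2)] $G$ is $\Gd$-complete;
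   \item[(A3)] $G$ is $\Gd$-closed in $\overline{G}$.
   \end{itemize}
\item These two conditions are equivalent:
   \begin{itemize}
   \item[(B1)] $G$ is isomorphic to the isometry group of a complete metric space;
   \item[(B2)] $G$ is complete.
   \end{itemize}
\end{enumerate}
In both \textup{(A1)} and \textup{(B1)} the space may be taken of the same weight as $G$.
\end{Thm}

The only earlier proof of the full theorem known to us is the original one. Like that proof, ours
first embeds $G$ in some $\Iso(Y)$ and then enlarges $Y$ so as to destroy the unwanted isometries.
However, none of the three principal constructions of \cite{nie} is needed.
\begin{itemize}
\item In \cite[Lemmas~2.3--2.5, Theorem~3.2]{nie}, many copies of $Y$ and of its finite powers are
   amalgamated in several stages, in order to make isometries act coordinatewise. We use the single
   space $Y^{\omega}$ with the metric $\sum 3^{-n} d(x_n,y_n)$. There, an isometry which preserves
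   the diagonal acts coordinatewise automatically.
\item The pieces are told apart in \cite{nie} by a rigid space, built by transfinite induction
   on its cardinality \cite[Proposition~3.5]{nie}. Here one formula serves all infinite cardinals.
\item Part (A) is obtained in \cite{nie} from a description of $\Gd$-completeness by special nets
   and from a metrization lemma for families of pseudometrics \cite[Proposition~4.1,
   Lemma~4.6]{nie}. Here it requires no new metric: we discard some points of the space
   constructed for (B).
\end{itemize}

Several ideas are borrowed. Marking an orbit closure by an additional point is the device of Gao and
Kechris, also used in \cite{mel}. That orbits of tuples determine a closed subgroup is exploited
in \cite{mel}, where finite tuples are coded by Kat\v{e}tov maps, and in \cite{nie}. The embedding
in Lemma~\ref{lem:embed} is classical (cf. \cite[Theorem~2.1]{usp}). The graph
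in Lemma~\ref{lem:mark} is the half graph of Erd\H{o}s and Hajnal; for rigid graphs built on two
copies of an ordinal see also Ne\v{s}et\v{r}il \cite{nes}.

As a by-product we reprove \cite[Theorem~1.1]{nie}, which contains the three results quoted
at the beginning. Its points (b) and (c) were originally deduced from a theorem on proper actions
\cite{ni2}, which we do not use.

\begin{Thm}\label{thm:polish}
A Polish group $G$ is isomorphic to $\Iso(X,\varrho)$ for a compatible metric $\varrho$ on $X$,
where:
\begin{enumerate}[\upshape(a)]
\item $X = \ell_2$ and $\varrho$ is complete, for arbitrary $G$;
\item $X$ is the Hilbert cube $Q$, for compact $G$;
\item $X = Q \setminus \{\textup{point}\}$ and $\varrho$ is proper, for locally compact $G$.
\end{enumerate}
\end{Thm}

Section~2 turns closed groups of isometries into full isometry groups, and Section~3 completes
the proof of Theorem~\ref{thm:main}. Section~4, on which that proof does not depend, deals with
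Theorem~\ref{thm:polish}.

\subsection*{Notation and terminology}
Groups are Hausdorff, with neutral element $e$; their isomorphisms and embeddings are topological.
The group $\Iso(X)$ of surjective isometries of $X$ carries the topology of pointwise convergence.
Convergence of isometries may be tested on a dense set. Hence, if $X'$ is dense in a complete space
$X$, restriction is an isomorphism
\begin{equation}\label{eqn:dense}
\{u \in \Iso(X)\colon uX' = X'\} \longrightarrow \Iso(X').
\end{equation}
The weight $w(X)$ is always taken to be infinite, as in \cite{nie}, and cardinals are initial
ordinals. Sequences are indexed by $n \geq 1$, and $Y^{\omega}$ is the space of all sequences
in $Y$. A metric is \textit{proper} if its closed balls are compact. Results of \cite{nie} are
numbered as in the arXiv version.

We use the following textbook facts \cite[\S3.3, \S3.6]{a-t}. Complete subgroups are closed, and
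closed subgroups of complete groups are complete. Any complete group containing $G$ as a dense
subgroup is a copy of $\overline{G}$. Every neighbourhood of $e$ contains
$\{g\colon d(g,e) < 1\}$ for some continuous left invariant pseudometric $d \leq 1$.

\section{Closed subgroups and their orbits}

In this section we establish the following counterpart of \cite[Theorem~3.2]{nie}.

\begin{Thm}\label{thm:closed}
Let $(Y,d)$ be a nonempty metric space with $d \leq 1$, let $\beta \geq w(Y)$ be a cardinal and
let $H$ be a closed subgroup of $\Iso(Y)$. Let $R$ be a discrete space of cardinality $\beta$, and
let $H$ act on $X = Y^{\omega} \sqcup R$ coordinatewise on $Y^{\omega}$ and trivially on $R$. Then
$X$ has a compatible metric, complete if $d$ is, for which this action is an isomorphism of $H$ onto
$\Iso(X)$.
\end{Thm}

The proof consists of three short lemmas, linked by the following notion.

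\begin{Def}
Let $Z$ be a metric space and $H$ a subgroup of $\Iso(Z)$. An isometry $u \in \Iso(Z)$
\textit{follows} $H$ if $\dist(uz,Hz) = 0$ for all $z \in Z$. The group $H$ is \textit{saturated}
if it contains every isometry which follows it.
\end{Def}

The function $z \mapsto \dist(uz,Hz)$ is $2$-Lipschitz, so it is enough that it vanish on a dense
set. Also, if $u$ follows $H$, so does $u^{-1}$, because $\dist(z,Hz') = \dist(z',Hz)$.

For a sequence $x$ in a metric space $(Y,d)$ put
$$F_x(y) = \sum_{n=1}^{\infty} 3^{-n} d(x_n,y) \qquad (y \in Y).$$
The first lemma rests on the majority principle known from the Fermat--Weber problem: a point which
outweighs all the others together minimizes the weighted sum of distances.

\begin{Lem}\label{lem:code}
If $F_x$ and $F_{x'}$ are finite and equal, then $x = x'$.
\end{Lem}
\begin{proof}
Suppose not, and let $k$ be the first index with $x_k \neq x'_k$. After the terms with $n < k$ are
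deleted, the two series still have a common sum $F$. By the triangle inequality,
$$F(x'_k) - F(x_k) \geq \Bigl(3^{-k} - \sum_{n>k} 3^{-n}\Bigr) d(x_k,x'_k) > 0.$$
Exchanging $x$ and $x'$ gives $F(x_k) - F(x'_k) > 0$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:power}
Let $(Y,d)$ be a nonempty metric space with $d \leq 1$, and give $Y^{\omega}$ the metric
$$p(x,x') = \sum_{n=1}^{\infty} 3^{-n} d(x_n,x'_n).$$
The coordinatewise action embeds each closed subgroup $H$ of $\Iso(Y)$ as a saturated subgroup
of $\Iso(Y^{\omega})$.
\end{Lem}
\begin{proof}
The action is an embedding since $p$ induces the product topology. Let $u \in \Iso(Y^{\omega})$
follow $H$. The constant sequences $\bar{y} = (y,y,\ldots)$ form a closed $H$-invariant set, so
both $u$ and $u^{-1}$ map this set into itself. Thus there is $v \in \Iso(Y)$ with
$u\bar{y} = v\bar{y}$ for all $y \in Y$. The isometry $v^{-1}u$ of $Y^{\omega}$ fixes every
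$\bar{y}$, and therefore
$$F_{v^{-1}ux}(y) = p(v^{-1}ux,\bar{y}) = p(x,\bar{y}) = F_x(y)
\qquad (x \in Y^{\omega},\ y \in Y).$$
By Lemma~\ref{lem:code}, $ux = vx$ for all $x$. In particular, $vx$ lies in the closure of $Hx$.
Since $x$ may begin with any finite list of points of $Y$, this shows that $v$ lies in the closure
of $H$. So $v \in H$.
\end{proof}

\begin{Lem}\label{lem:mark}
Let $(Z,p)$ be a nonempty metric space with $p \leq \frac12$, let $\beta \geq w(Z)$ be a cardinal
and let $H$ be a saturated subgroup of $\Iso(Z)$. Then $p$ extends to a metric $\varrho$ on
$X = Z \sqcup R$, where $R$ has cardinality $\beta$, such that each point of $R$ is at distance
at least $1$ from all other points, and $\Iso(X)$ consists of the members of $H$ extended
by the identity on $R$.
\end{Lem}
\begin{proof}
Let $\{z_{\alpha}\colon \alpha < \beta\}$ be dense in $Z$ (repetitions are allowed), and let $R$
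consist of distinct new points $a_{\alpha}, b_{\alpha}$ $(\alpha < \beta)$. Extend $p$ symmetrically
by
$$\varrho(a_{\alpha},z) = 1 + \dist(z,Hz_{\alpha}) \quad (z \in Z), \qquad
\varrho(a_{\alpha},b_{\gamma}) = 2 \quad (\alpha \leq \gamma),$$
all remaining distances between distinct points being $1$. A triangle with at most one vertex
in $Z$ has its sides in $[1,2]$. For $z, z' \in Z$ and $r \in R$ we have
$|\varrho(r,z) - \varrho(r,z')| \leq p(z,z') \leq \varrho(r,z) + \varrho(r,z')$. So $\varrho$ is
a metric. Members of $H$, extended by the identity, clearly preserve it.

Conversely, let $u \in \Iso(X)$. Write $N(x)$ for the set of points at distance $2$ from $x$,
so that $uN(x) = N(ux)$. Since $p \leq \frac12$,
$$N(z) = \varnothing \quad (z \in Z), \qquad N(a_{\alpha}) = \{b_{\gamma}\colon \gamma \geq
\alpha\}, \qquad N(b_{\gamma}) = \{a_{\alpha}\colon \alpha \leq \gamma\}.$$
The sets $N(a_{\alpha})$ have cardinality $\beta$, while the sets $N(b_{\gamma})$ are nonempty and
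of smaller cardinality. Hence $u$ preserves $Z$, permutes the $a_{\alpha}$'s and permutes
the $b_{\gamma}$'s. Inclusion between the sets $N(x)$ determines the order of the indices, so both
permutations are automorphisms of the well-ordered set $\beta$, and are therefore trivial. Now
$$1 + \dist(uz_{\alpha},Hz_{\alpha}) = \varrho(a_{\alpha},uz_{\alpha}) =
\varrho(a_{\alpha},z_{\alpha}) = 1 \qquad (\alpha < \beta).$$
Thus $u|_Z$ follows $H$, and so belongs to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The space $Z = (Y^{\omega},p)$ has diameter at most $\frac12$ and weight at most $\beta$, and it is
complete if $Y$ is. By Lemma~\ref{lem:power} we may apply Lemma~\ref{lem:mark} to $Z$ and $H$.
Adding the uniformly isolated fixed points of $R$ affects neither the completeness of the space nor
the topology of the group.
\end{proof}

\section{Complete and $\Gd$-complete groups}

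Two standard arguments precede the proof of Theorem~\ref{thm:main}. The first gives the necessity
of its conditions.

\begin{Lem}\label{lem:nec}
The isometry group of a metric space $(X,d)$ is $\Gd$-complete. It is complete if $X$ is.
\end{Lem}
\begin{proof}
Suppose $(u_i)$ is a net in $\Iso(X)$ such that $ux = \lim u_i x$ and $vx = \lim u_i^{-1} x$ exist
for all $x$. Then $u$ preserves distances, and it is onto because
$d(uvx,x) = \lim d(u_i vx,x) = \lim d(vx,u_i^{-1}x) = 0$. So $u_i \to u$ in $\Iso(X)$.

If $(u_i)$ is fundamental, the nets $(u_i x)$ and $(u_i^{-1} x)$ are Cauchy. This proves the second
claim.

The pointwise stabilizers of countable subsets of $X$ are $\Gd$-sets, and every $\Gd$-set containing
the identity contains one of them. So they form a base at the identity for the $\Gd$-topology.
If $(u_i)$ is fundamental in that topology, then $u_i|_C$ and $u_i^{-1}|_C$ are eventually
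independent of $i$, for each countable $C \subset X$. Hence the limit $u \in \Iso(X)$ exists, and
eventually $u_i|_C = u|_C$. This is convergence in the $\Gd$-topology.
\end{proof}

\begin{Lem}\label{lem:embed}
Every topological group $G$ embeds in $\Iso(Y)$ for a complete metric space $(Y,d)$ with $d \leq 1$
and $w(Y) \leq w(G)$, in such a way that the closure $H$ of $G$ and some set $T \subset Y$ satisfy:
\begin{itemize}
\item[(T1)] distinct points of $T$ lie in distinct $H$-orbits;
\item[(T2)] each neighbourhood of $e$ in $H$ contains the $H$-stabilizer of a point of $T$.
\end{itemize}
\end{Lem}
\begin{proof}
Put $\beta = w(G)$. Choose continuous left invariant pseudometrics $d_{\alpha} \leq 1$
$(\alpha < \beta)$ such that the sets $U_{\alpha} = \{g \in G\colon d_{\alpha}(g,e) < 1\}$ form
a base at $e$. On $G \times \beta$ let the distance between $(g,\alpha)$ and $(g',\gamma)$ be
$d_{\alpha}(g,g')$ if $\alpha = \gamma$, and $1$ otherwise. Identify points at distance $0$ and take
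the completion. The resulting space $(Y,d)$ has weight at most $\beta$. Let $t_{\alpha} \in Y$ be
the image of $(e,\alpha)$, and let $T = \{t_{\alpha}\colon \alpha < \beta\}$.

Left translations define a homomorphism $G \to \Iso(Y)$. It is continuous, since $g \mapsto gy$ is
continuous for $y$ in the dense set $GT$. It is an embedding, since $U_{\alpha}$ is the preimage
of the open set $O_{\alpha} = \{u \in \Iso(Y)\colon d(ut_{\alpha},t_{\alpha}) < 1\}$.

For $\alpha \neq \gamma$ the equality $d(ht_{\alpha},t_{\gamma}) = 1$ holds for $h \in G$, hence for
$h \in H$. This gives (T1). A closed neighbourhood of $e$ in $H$ contains some
$U_{\alpha} = O_{\alpha} \cap G$. As $G$ is dense in $H$, it contains $O_{\alpha} \cap H$, and
in particular the stabilizer of $t_{\alpha}$. This gives (T2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:nec} shows that (A1) implies (A2) and that (B1) implies (B2). If $G$ and
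$\overline{G}$ are given their $\Gd$-topologies, $G$ remains a topological subgroup
of $\overline{G}$. Since complete subgroups are closed, (A2) implies (A3).

For the two remaining implications take $Y$, $H$ and $T$ from Lemma~\ref{lem:embed}.
By Lemma~\ref{lem:nec}, $H$ is complete, so $H = \overline{G}$. Theorem~\ref{thm:closed} with
$\beta = w(G)$ gives a complete metric space $X = Y^{\omega} \sqcup R$ of weight $\beta$ with
$\Iso(X) = H$. If (B2) holds, then $H = G$ and we have (B1).

Now assume (A3). Put
$$S = \{x \in Y^{\omega}\colon \text{there is } g \in G \text{ such that } x_n \in gT
\text{ for all large } n\}.$$
This set is $G$-invariant. It is dense in $Y^{\omega}$, because the initial terms of its members
are arbitrary. So $X' = S \sqcup R$ has weight $\beta$ and, by \eqref{eqn:dense}, $\Iso(X')$ is
isomorphic to the group $\{h \in H\colon hS = S\}$, which contains $G$. We claim that each $h$
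in this group belongs to $G$. By (A3), it suffices to show that $G$ meets every $\Gd$-subset $W$
of $H$ containing $h$.

By (T2), the $\Gd$-set $h^{-1}W$ contains the pointwise $H$-stabilizer of a nonempty countable set
$C \subset T$. Let $x$ be a sequence in $C$ which takes every value infinitely often. Then
$x \in S$, so $hx \in S$, and therefore $hC \subset gT$ for some $g \in G$. By (T1), $g^{-1}h$ fixes
each point of $C$. Hence $h^{-1}g \in h^{-1}W$, that is, $g \in W$. Thus $\Iso(X')$ is isomorphic
to $G$, and (A1) holds.
\end{proof}

\begin{Rem}
Any cardinal $\beta \geq w(G)$ may be used in the above proof, so the space may be given any such
weight. This is the form of the theorem from which the realizations on Banach spaces are derived
in \cite[Section~5]{nie}. We do not repeat that derivation.
\end{Rem}

\section{Models for Polish groups}

We turn to Theorem~\ref{thm:polish}. The underlying spaces will be recognized by means of the next
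result. Its first part is due to Keller (see \cite[Theorem~III.3.1]{b-p}) and its second
to Dobrowolski and Toru\'nczyk \cite{d-t} (see also \cite[Theorem~1]{b-c}).

\begin{Thm}\label{thm:convex}
A separable closed convex subset of a Fr\'echet space is homeomorphic to $Q$ if it is compact and
infinite-dimensional, and to $\ell_2$ if it is not locally compact.
\end{Thm}

Isolated points are no longer allowed, so we need a substitute for Lemma~\ref{lem:mark}. We shall
record the orbit of a point in the shape of a simplex placed over it. Let
$\Delta = \{q \in [0,1]^{\omega}\colon \sum q_n \leq 1\}$, a compact convex subset
of $\RR^{\omega}$.

\begin{Lem}\label{lem:simplex}
Let $(Z,p)$ be a nonempty separable metric space and $H$ a saturated subgroup of $\Iso(Z)$. Then
$Z \times \Delta$ has a compatible metric, complete (resp. proper) if $p$ is, whose isometry group
is isomorphic to $H$.
\end{Lem}
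\begin{proof}
Take a dense sequence $(z_n)$ in $Z$ and put
$$c_n(z) = 3^{-n} \bigl(1 + \min\{1,\dist(z,Hz_n)\}\bigr).$$
These functions are continuous and $H$-invariant, and their ranges are pairwise disjoint. Let
$K_z = \{(c_n(z) q_n)_n\colon q \in \Delta\} \subset \ell_2$. This is a compact convex set whose
extreme points are $0$ and the vectors $c_n(z) \varepsilon_n$, where $(\varepsilon_n)$ is
the standard basis. Equip $X = \{(z,\xi)\colon z \in Z,\ \xi \in K_z\}$ with the metric
$$\varrho((z,\xi),(z',\xi')) = \sqrt{p(z,z')} + \|\xi - \xi'\|.$$
The set $B = \prod [0,2 \cdot 3^{-n}]$ is compact in $\ell_2$, and $X$ is the closed subset
of $Z \times B$ given by $\sum \xi_n / c_n(z) \leq 1$. So $\varrho$ is complete (resp. proper)
if $p$ is, and $(z,\xi) \mapsto (z,(\xi_n/c_n(z))_n)$ is a homeomorphism of $X$ onto
$Z \times \Delta$. The formula $h(z,\xi) = (hz,\xi)$ embeds $H$ in $\Iso(X)$. We show that every
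$u \in \Iso(X)$ arises in this way.

The triangle inequality for $\sqrt{p}$ is strict for three distinct points. Hence along a geodesic
segment from $(z,\xi)$ to $(z',\xi')$ the first coordinate takes only the values $z$ and $z'$, and
$z = z'$ by connectedness. Since each $K_z$ is convex, two points are thus joined by a geodesic
segment exactly when they lie in the same fibre $\{z\} \times K_z$. So $u$ permutes the fibres.
The distance between the fibres over $z$ and $z'$ is $\sqrt{p(z,z')}$. Consequently
$u(z,\xi) = (vz,\varphi_z \xi)$, where $v \in \Iso(Z)$ and $\varphi_z$ is an isometry of $K_z$ onto
$K_{vz}$.

As $\ell_2$ is strictly convex, $\varphi_z$ is affine, so it maps extreme points onto extreme
points. It fixes $0$, their only accumulation point, and hence preserves norms. The ranges
of the $c_n$'s being disjoint, we get $\varphi_z(c_n(z)\varepsilon_n) = c_n(vz)\varepsilon_n$ and
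$c_n(vz) = c_n(z)$. So $\varphi_z$ is the identity. Finally, $c_n(vz_n) = c_n(z_n)$ says that
$\dist(vz_n,Hz_n) = 0$. Thus $v$ follows $H$, and $v \in H$.
\end{proof}

Given a left invariant metric $d$ on $G$, we write $\delta_y = d(y,\cdot)$ and let $G$ act
on functions by $(gf)(y) = f(g^{-1}y)$. Then $g\delta_y = \delta_{gy}$.

\begin{proof}[Proof of points \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:polish}]
Take a compatible left invariant metric $d \leq 1$ on $G$. Let $E$ be the closed linear span
in $\ell_{\infty}(G)$ of the constants and all the $\delta_y$'s. Since
$\|\delta_y - \delta_{y'}\| = d(y,y')$, the space $E$ is separable and $G$ acts on it continuously,
by linear isometries. In case (a) let $Y = E$. In case (b) let $Y$ be the closed convex hull
of $\{\delta_y\colon y \in G\}$, which is compact. Give $Y$ the metric $\min\{1,\|f - f'\|\}$.
As $\delta_e \in Y$, the action embeds $G$ in $\Iso(Y)$. The image is closed, Polish groups being
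complete. By Lemmas~\ref{lem:power} and~\ref{lem:simplex}, $G$ is isomorphic to the isometry group
of a complete compatible metric on $Y^{\omega} \times \Delta$. By Theorem~\ref{thm:convex}, this
space is homeomorphic to $\ell_2$ in case (a) and to $Q$ in case (b).
\end{proof}

For (c) we let $G$ act on its Kat\v{e}tov maps, as is done in \cite{nie}. The metric we put on them
is modelled on Thompson's metric on a cone.

\begin{proof}[Proof of point \textup{(c)} of Theorem~\ref{thm:polish}]
By Struble's theorem \cite{str}, a locally compact Polish group $G$ has a proper compatible left
invariant metric $d$. Let $Z$ be the convex set of all $f\colon G \to [0,\infty)$ such that
\begin{equation}\label{eqn:kat}
|f - \delta_y| \leq f(y) \qquad (y \in G).
\end{equation}
These functions are $1$-Lipschitz. We regard $Z$ as a subset of the Fr\'echet space $C(G)$, with
the topology of locally uniform convergence; on $Z$ this is pointwise convergence. By Ascoli's
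theorem the sets $Z_r = \{f \in Z\colon f(e) \leq r\}$ are compact. Define a $G$-invariant metric
on $Z$ by
$$p(f,f') = \|\log(1+f) - \log(1+f')\|_{\infty}.$$
We have $|\log(1+s) - \log(1+t)| \leq \log(1+|s-t|)$ for $s,t \geq 0$. Together with
\eqref{eqn:kat} and evaluation at $y$, this gives
\begin{equation}\label{eqn:eval}
p(f,\delta_y) = \log(1 + f(y)).
\end{equation}
For $f, f' \in Z_r$, \eqref{eqn:kat} yields $|f - f'| \leq 2r$ and $f, f' \geq \delta_e - r$. Hence
$\log(1+f) - \log(1+f')$ vanishes at infinity, uniformly in $f, f' \in Z_r$. It follows that $p$ is
compatible and, by \eqref{eqn:eval}, proper. The maps $g \mapsto gf$ are continuous and
$p(g\delta_e,\delta_e) = \log(1+d(g,e))$, so $G$ embeds in $\Iso(Z)$. Its orbits are closed:
if $(g_k f)$ converges, then $d(g_k,e) \leq f(e) + (g_k f)(e)$ is bounded, so $(g_k)$ has
a convergent subsequence.

We check that $G$ is saturated. Let $u \in \Iso(Z)$ follow $G$. Then $u$ maps each orbit onto
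itself, so $u\delta_y = \delta_{vy}$ for a bijection $v$ of $G$. By \eqref{eqn:eval}, $v$ is
an isometry of $(G,d)$ and $uf = f \circ v^{-1}$ for all $f \in Z$. Choose a dense sequence $x$
in $G$ with $d(x_n,e) \leq n$. Then $f = 2F_x = \sum 2 \cdot 3^{-n} \delta_{x_n}$ is finite, and it
belongs to $Z$ because the coefficients sum to $1$. For some $g \in G$ we have $uf = gf$, that is,
$F_{vx} = F_{gx}$. By Lemma~\ref{lem:code}, $vx = gx$. So $v$ is the left translation by $g$, and
$u = g$.

In view of Lemma~\ref{lem:simplex}, it remains to identify the space $Z \times \Delta$. It is
locally compact, and it is not compact since $\delta_e + t \in Z$ for all $t \geq 0$. Consider
the continuous injection
$$\Phi\colon Z \times \Delta \to \RR \times C(G) \times \RR^{\omega}, \qquad
\Phi(f,q) = \frac{(1,f,q)}{1 + f(e)}.$$
Its image is convex, being the intersection of the convex cone
$\{t(1,f,q)\colon t > 0,\ f \in Z,\ q \in \Delta\}$ with the hyperplane
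$\{(s,f,q)\colon s + f(e) = 1\}$. As $(f,q)$ leaves compact sets, $f(e) \to \infty$. Since
$|f - f(e)| \leq \delta_e$, the point $\Phi(f,q)$ then tends to $(0,1,0)$, which is not in the image.
So $\Phi$ extends to a homeomorphism of the one-point compactification of $Z \times \Delta$ onto
the closure of the image. This closure is compact, convex and infinite-dimensional, hence
homeomorphic to $Q$ by Theorem~\ref{thm:convex}. Therefore $Z \times \Delta$ is homeomorphic
to $Q \setminus \{\textup{point}\}$. (The choice of the point is immaterial, $Q$ being homogeneous.)
\end{proof}

\begin{thebibliography}{99}

\bibitem{a-t} A.V. Arhangel'skii and M.G. Tkachenko, \textit{Topological Groups and Related
Structures}, Atlantis Press, Paris; World Scientific, Hackensack, NJ, 2008.

\bibitem{b-c} T. Banakh and R. Cauty, \textit{Topological classification of closed convex sets
in Fr\'echet spaces}, Studia Math. \textbf{205} (2011), 1--11.

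\bibitem{b-p} Cz. Bessaga and A. Pe\l{}czy\'nski, \textit{Selected Topics in Infinite-Dimensional
Topology}, PWN, Warszawa, 1975.

\bibitem{d-t} T. Dobrowolski and H. Toru\'nczyk, \textit{Separable complete ANR's admitting a group
structure are Hilbert manifolds}, Topology Appl. \textbf{12} (1981), 229--235.

\bibitem{g-k} S. Gao and A.S. Kechris, \textit{On the classification of Polish metric spaces up
to isometry}, Mem. Amer. Math. Soc. \textbf{161} (2003), no.~766.

\bibitem{m-s} M. Malicki and S. Solecki, \textit{Isometry groups of separable metric spaces},
Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 67--81.

\bibitem{mel} J. Melleray, \textit{Compact metrizable groups are isometry groups of compact metric
spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1451--1455.

\bibitem{nes} J. Ne\v{s}et\v{r}il, \textit{A rigid graph for every set}, J. Graph Theory \textbf{39}
(2002), 108--110.

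\bibitem{nie} P. Niemiec, \textit{Isometry groups among topological groups}, Pacific J. Math.
\textbf{266} (2013), 77--116; arXiv:1202.3368.

\bibitem{ni2} P. Niemiec, \textit{Isometry groups of proper metric spaces}, Trans. Amer. Math. Soc.
\textbf{366} (2014), 2597--2623; arXiv:1201.5675.

\bibitem{str} R.A. Struble, \textit{Metrics in locally compact groups}, Compos. Math. \textbf{28}
(1974), 217--222.

\bibitem{usp} V.V. Uspenskij, \textit{On subgroups of minimal topological groups}, Topology Appl.
\textbf{155} (2008), 1580--1606.

\end{thebibliography}

\end{document}
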